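\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[On Yau's curvature integral problem]{On Yau's curvature integral problem for locally conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local form of a problem of Yau asks whether $\Ric\geq-(n-1)$ bounds the integral of the scalar curvature over a unit ball by a constant that depends only on the dimension. We prove this for complete locally conformally flat manifolds in all dimensions $n\geq3$, with no assumption on volume or topology. More precisely, the integral of the norm of the curvature tensor over a unit ball of volume $V$ is at most $C(n)V^{(n-3)/(n-1)}$, and this power of $V$ is sharp. The proof applies the $n$-Laplace equation of conformal geometry to the developing map. It also uses a quantitative injectivity theorem: a conformal immersion into the round sphere is injective on every domain of small $n$-capacity.
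\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

This paper concerns higher dimensional versions of the Cohn-Vossen inequality \cite{CV35}, which bounds the total curvature of a complete open surface from above. Yau \cite{Ya92} asked whether, on a complete manifold $(M^n,g)$ with $\Ric\geq0$ and scalar curvature $R$, the quantity $r^{2-n}\int_{B(p,r)}R\,dvol$ stays bounded as $r\to\infty$. The stronger, local form of the problem (see the survey \cite{Na20}) asks whether
\begin{equation}\label{Equ:yau}
\Ric\geq-(n-1)\quad\text{implies}\quad\int_{B(p,1)}R\,dvol\leq C(n).
\end{equation}

Petrunin \cite{Pe09} proved this bound when the sectional curvature is at least $-1$. Jiang and Naber \cite{JN21} obtained an $L^2$ bound on the curvature tensor from a two-sided Ricci bound and a lower volume bound. For Yau's original question there are results in dimension 3, for instance \cite{Xu24, Zh22}, and recently for locally conformally flat manifolds \cite{De26, Ma26}. In particular Ma \cite{Ma26} answered it for complete noncompact locally conformally flat manifolds with $\Ric\geq0$, and computed the limit as $r\to\infty$. When $n>3$ the limit is
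\begin{equation}\label{Equ:ma}
(n-1)|\Sph^{n-1}|\big(\nu^{\frac{n-3}{n-1}}-\nu\big),
\end{equation}
where $\nu$ is the asymptotic volume ratio. These manifolds were classified in \cite{Zh94, CH06}, and the work in \cite{Ma26} is an analysis at infinity of a conformal metric on $\R^n$. The problem \eqref{Equ:yau} is different in two ways. It asks for a uniform bound at a finite scale, and it allows negative Ricci curvature, so that the classification does not apply and the developing map need not be injective.

We prove \eqref{Equ:yau} for locally conformally flat manifolds. We make no claim about \eqref{Equ:yau} for general manifolds. The Ricci curvature enters through an identity of Bonini, Ma and Qing \cite{BMQ19, MQ21}: if $e^{2v}g$ is flat, then
\begin{equation}\label{Equ:n-laplace-intro}
\Delta_nv=|\nabla v|^{n-4}\Ric(\nabla v,\nabla v),
\end{equation}
where $\Delta_nv=\operatorname{div}(|\nabla v|^{n-2}\nabla v)$ and everything is computed in the metric $g$. Our first result treats balls that are conformal to Euclidean domains. We write $\Rm$ for the curvature tensor.

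\begin{theorem}\label{Thm:intro-1}
For $n\geq3$, let $(M^n,g)$ be complete with $\Ric\geq-(n-1)$. Assume that $B(p,100)$ has an injective conformal immersion into $\R^n$. Then
$$
\int_{B(p,1)}|\Rm|\,dvol\leq C(n)\Vol(B(p,1))^{\frac{n-3}{n-1}}.
$$
\end{theorem}

To apply this theorem we need the developing map to be injective on balls of a definite radius. The injectivity theorems of Schoen and Yau \cite{SY88} have global hypotheses, such as $R\geq0$, which are not available here. We prove instead the following theorem, which assumes nothing about curvature or completeness.

\begin{theorem}\label{Thm:intro-2}
For $n\geq3$ there is $\varepsilon(n)>0$ with the following property. Let $\Phi:(N^n,g)\to\Sph^n$ be a conformal immersion and let $U\subset N$ be a relatively compact domain with $\capa_n(\bar U,N)<\varepsilon(n)$. Then $\Phi$ is injective on $U$.
\end{theorem}

When $N$ is $n$-parabolic, that is, when all these capacities vanish, injectivity is known. It is a case of the global homeomorphism theorem of Zorich and Gromov for quasiconformal immersions \cite{Zo67, Gr81, Zo00}, and Ma and Qing \cite[Theorem 1.3]{MQ22} proved it with Green functions. When $N$ is a Euclidean ball, a radius of injectivity was found by Martio, Rickman and V\"ais\"al\"a \cite{MRV71}. Theorem \ref{Thm:intro-2} needs only an upper bound on a capacity, so it applies to collapsed manifolds as well.

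\begin{corollary}\label{Cor:intro-1}
For $n\geq3$ there is $\rho(n)\in(0,\frac12]$ such that, if $(M^n,g)$ is complete with $\Ric\geq-(n-1)$, then every conformal immersion $M\to\Sph^n$ is injective on every ball of radius $\rho(n)$.
\end{corollary}

Theorem \ref{Thm:intro-1} and Corollary \ref{Cor:intro-1} together give our main result.

\begin{maintheorem}
For $n\geq3$, let $(M^n,g)$ be a complete locally conformally flat manifold. Assume that $\Ric\geq-(n-1)r^{-2}$ for some $r>0$. Then, for every $p\in M$,
\begin{equation}\label{Equ:main}
\int_{B(p,r)}|\Rm|\,dvol\leq C(n)\,r^{n-2}\Big(\frac{\Vol(B(p,r))}{r^n}\Big)^{\frac{n-3}{n-1}}\leq C'(n)\,r^{n-2}.
\end{equation}
In particular \eqref{Equ:yau} holds for $M$.
\end{maintheorem}

When $\Ric\geq0$, the estimate holds for all centers and all radii with the same constant. The exponent $\frac{n-3}{n-1}$ is the one that appears in \eqref{Equ:ma}. Examples in Section \ref{Subsec:examples} show that it cannot be increased, and that $|\Rm|$ cannot be replaced by any higher power of itself.

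Section \ref{Sec:preli} collects the tools we use. Theorem \ref{Thm:intro-1} is proved in Section \ref{Sec:balls}, in four steps. In Section \ref{Sec:injectivity} we prove Theorem \ref{Thm:intro-2} and Corollary \ref{Cor:intro-1}, and then deduce the Main Theorem.

\section{Preliminaries}\label{Sec:preli}

Throughout, $n\geq3$, and manifolds are smooth, connected and without boundary. A domain is a connected open set. All immersions are between manifolds of the same dimension. The letters $C$ and $c$ denote positive constants that depend only on $n$, unless other parameters are displayed.

\subsection{Conformal immersions and the $n$-Laplace equation}\label{Subsec:n-laplace}

A simply connected locally conformally flat manifold has a conformal immersion into $\Sph^n$, called the developing map \cite{Ku49}. Let $\Phi$ be a conformal immersion of an open subset of $(M^n,g)$ into $\R^n$, and write $\Phi^*|dx|^2=e^{2v}g$. Since this metric is flat,
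$$
\Ric=(n-2)(\nabla^2v-dv\otimes dv)+\big(\Delta v+(n-2)|\nabla v|^2\big)g.
$$
Taking the trace gives
\begin{equation}\label{Equ:scalar}
R=2(n-1)\Delta v+(n-1)(n-2)|\nabla v|^2.
\end{equation}
Evaluating on $(\nabla v,\nabla v)$ gives
$$
\Ric(\nabla v,\nabla v)=(n-2)\nabla^2v(\nabla v,\nabla v)+|\nabla v|^2\Delta v,
$$
which is \eqref{Equ:n-laplace-intro}. The vector field $|\nabla v|^{n-2}\nabla v$ is $C^1$, and its divergence is zero wherever $\nabla v=0$. So, if $\Ric\geq-(n-1)$, then
\begin{equation}\label{Equ:weak}
\int|\nabla v|^{n-2}\nabla v\cdot\nabla\zeta\,dvol\leq(n-1)\int|\nabla v|^{n-2}\zeta\,dvol
\end{equation}
for every Lipschitz function $\zeta\geq0$ with compact support.

The energy $\int|\nabla f|^n\,dvol$ and the equation $\Delta_nf=0$ are conformally invariant. In particular $\log|\Phi|$ is $n$-harmonic where $\Phi\neq0$.

\subsection{Sobolev inequalities and Moser's iteration}\label{Subsec:sobolev}

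In this subsection $(M^n,g)$ is complete with $\Ric\geq-(n-1)$. Fix $p\in M$ and put
$$
B_s=B(p,s),\qquad V=\Vol(B_1),\qquad dm=V^{-1}dvol.
$$
By the Bishop--Gromov theorem, $V\leq C$ and $1\leq m(B_s)\leq C$ for $1\leq s\leq100$. With respect to the normalized measure $m$, the following inequalities do not depend on a lower volume bound.

\begin{lemma}[Buser \cite{Bu82}, Saloff-Coste \cite{SC92}; see also {\cite[Chapter 5]{SC02}}]\label{Lem:poincare}
Let $1\leq s\leq100$, and let $F$ be Lipschitz on $B_s$ with mean value $F_{B_s}$. Then
\begin{equation}\label{Equ:poincare}
\int_{B_s}|F-F_{B_s}|^n\,dm\leq C\int_{B_s}|\nabla F|^n\,dm.
\end{equation}
If $F$ is Lipschitz with compact support in $B_{100}$, then
\begin{equation}\label{Equ:sobolev}
\Big(\int|F|^{\frac{2n}{n-2}}\,dm\Big)^{\frac{n-2}n}\leq C\int(|\nabla F|^2+F^2)\,dm.
\end{equation}
\end{lemma}

We need two standard consequences. We include the proofs to make the dependence of the constants clear. Write
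$$
\|F\|_{1,n}=\Big(\int(|\nabla F|^n+|F|^n)\,dm\Big)^{\frac1n}.
$$

\begin{lemma}\label{Lem:embedding}
Let $F\not\equiv0$ be Lipschitz with compact support in $B_{100}$. Then, for $1\leq q<\infty$,
$$
\|F\|_{L^q(m)}\leq C(n,q)\|F\|_{1,n}\qquad\text{and}\qquad\int_{B_{100}}\exp\Big(\frac{c|F|}{\|F\|_{1,n}}\Big)dm\leq C.
$$
\end{lemma}

\begin{proof}
Let $\chi=\frac n{n-2}$ and $a_k=(\int_{B_{100}}|F|^{2\chi k}dm)^{\frac1{2\chi}}$ for $k=0,1,2,\dots$, so that $a_0\leq C$. Apply \eqref{Equ:sobolev} to $|F|^k$, and then H\"older's inequality with exponents $\chi$ and $\frac n2$. This gives
$$
a_k^2\leq Ck^2\int|F|^{2k-2}(|\nabla F|^2+F^2)\,dm\leq Ck^2a_{k-1}^2\|F\|_{1,n}^2.
$$
Hence $\int|F|^kdm\leq Ca_k\leq C\,k!\,(C\|F\|_{1,n})^k$ for $k\geq 1$, and both claims follow.
\end{proof}

\begin{lemma}\label{Lem:moser}
Let $1\leq s\leq32$ and $\gamma_0>0$, and let $w\geq0$ be Lipschitz on $\bar B_{2s}$. Assume that either $w>0$ on $\bar B_{2s}$ or $\gamma_0\geq n$. Suppose that
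\begin{equation}\label{Equ:caccioppoli}
\int w^{\gamma-n}|\nabla w|^n\phi^n\,dm\leq C\int w^\gamma(|\nabla\phi|^n+\phi^n)\,dm
\end{equation}
for all $\gamma\geq\gamma_0$ and all Lipschitz $\phi\geq0$ with compact support in $B_{2s}$. Then
$$
\sup_{B_s}w\leq C(n,\gamma_0)\Big(\int_{B_{2s}}w^{\gamma_0}\,dm\Big)^{\frac1{\gamma_0}}.
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lem:embedding} with $q=2n$ to $\phi w^{\gamma/n}$, where $\phi$ is a cutoff function. For $s\leq t'<t\leq2s$ we get
$$
\Big(\int_{B_{t'}}w^{2\gamma}dm\Big)^{\frac12}\leq\frac{C(1+\gamma)^n}{(t-t')^n}\int_{B_t}w^\gamma dm.
$$
Take $\gamma=2^j\gamma_0$, $t=(1+2^{-j})s$ and $t'=(1+2^{-j-1})s$ for $j=0,1,2,\dots$, raise each inequality to the power $1/\gamma$, and iterate. The product of the constants converges.
\end{proof}

\subsection{$n$-capacity and volume comparison}\label{Subsec:capacity}

\begin{definition}
The $n$-capacity of a compact subset $K$ of a Riemannian manifold $(N^n,g)$ is
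$$
\capa_n(K,N)=\inf\Big\{\int_N|\nabla f|^n\,dvol:\ f\in C_c^\infty(N),\ f\geq1\text{ on }K\Big\}.
$$
\end{definition}

By approximation, Lipschitz functions with compact support give the same infimum.

\begin{lemma}\label{Lem:capacity}
Let $(M^n,g)$ be complete with $\Ric\geq-(n-1)$. Then, for $p\in M$ and $0<\rho\leq\frac12$,
$$
\capa_n(\bar B(p,\rho),M)\leq C\Big(\log\frac1\rho\Big)^{1-n}.
$$
\end{lemma}

\begin{proof}
Let $d$ be the distance from $p$. Take $f=1$ for $d\leq\rho$, $f=\log d/\log\rho$ for $\rho\leq d\leq1$, and $f=0$ for $d\geq1$. Since $\Vol(B(p,t))\leq Ct^n$ for $t\leq1$, each dyadic annulus contributes at most $C$ to $\int d^{-n}dvol$. At most $C\log\frac1\rho$ of these annuli meet $\{\rho\leq d\leq1\}$.
\end{proof}

\section{Curvature integrals for balls conformal to domains in $\R^n$}\label{Sec:balls}

By \eqref{Equ:scalar}, Theorem \ref{Thm:intro-1} reduces to an $L^2$ bound on $\nabla v$. The inequality \eqref{Equ:weak} bounds $\nabla v$ in terms of the growth of $\sup v$ from one ball to a larger one. This growth is in turn controlled by injectivity.

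\subsection{The estimate of the conformal factor}

We keep the notation of Section \ref{Subsec:sobolev}. The following theorem contains Theorem \ref{Thm:intro-1}.

\begin{theorem}\label{Thm:embedded}
Let $(M^n,g)$ be complete with $\Ric\geq-(n-1)$. Let $\Phi:B_{100}\to\R^n$ be an injective conformal immersion with $\Phi^*|dx|^2=e^{2v}g$, and put $\mu=V^{-\frac1{n-1}}$. Then
\begin{equation}\label{Equ:gradient}
\Big(\int_{B_2}|\nabla v|^q\,dm\Big)^{\frac1q}\leq C(n,q)\,\mu\qquad\text{for }1\leq q<n,
\end{equation}
and
\begin{equation}\label{Equ:curvature}
\int_{B_1}|\Rm|\,dm\leq C\mu^2.
\end{equation}
\end{theorem}

\begin{proof}
Since $V\leq C$, we have $\mu\geq c$, so additive constants can be absorbed into $C\mu$. After a translation we may assume that $\Phi(p)=0$. Put
$$
h=\log|\Phi|\qquad\text{and}\qquad a=\sup_{B_1}h.
$$

\medskip\noindent{\bf Step 1.} We first bound the growth of $\Phi$. We claim that
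\begin{equation}\label{Equ:step1}
\sup_{B_{16}}h\leq a+C\mu.
\end{equation}
Let $H=\max\{h-a,0\}$ and $H_k=\min\{H,k\}$ for $k>0$. These functions are locally Lipschitz on $B_{100}$ and vanish on $B_1$. Since $\Phi$ is conformal and injective,
$$
\int_{B_{100}}|\nabla H_k|^n\,dm\leq\frac1V\int_{\{e^a<|x|<e^{a+k}\}}\frac{dx}{|x|^n}=|\Sph^{n-1}|\,k\mu^{n-1}.
$$
Because $H_k=0$ on $B_1$ and $m(B_1)=1$, the inequality \eqref{Equ:poincare} gives $\int_{B_{64}}H_k^n\,dm\leq Ck\mu^{n-1}$. Multiply $H_k$ by a cutoff function and apply Lemma \ref{Lem:embedding} with $q=2n$. We get $\int_{B_{32}}H_k^{2n}dm\leq Ck^2\mu^{2n-2}$, and therefore
$$
m\big(B_{32}\cap\{H>k\}\big)\leq C\Big(\frac\mu k\Big)^{2n-2}\qquad\text{for all }k>0.
$$
Since $2n-2>n$ and $m(B_{32})\leq C$, integration in $k$ yields
\begin{equation}\label{Equ:H-Ln}
\int_{B_{32}}H^n\,dm\leq C\mu^n.
\end{equation}
Next we test the equation $\Delta_nh=0$ with $H^{\gamma-n+1}\phi^n$, where $\gamma\geq n$. This function vanishes near $p$, so
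$$
(\gamma-n+1)\int H^{\gamma-n}|\nabla H|^n\phi^n\,dm\leq n\int H^{\gamma-n+1}|\nabla H|^{n-1}\phi^{n-1}|\nabla\phi|\,dm.
$$
By H\"older's inequality, $w=H$ satisfies \eqref{Equ:caccioppoli} for all $\gamma\geq n$. Lemma \ref{Lem:moser} and \eqref{Equ:H-Ln} now give \eqref{Equ:step1}.

\medskip\noindent{\bf Step 2.} We pass from $\Phi$ to its conformal factor. We claim that
\begin{equation}\label{Equ:step2}
\sup_{B_8}v\leq\sup_{B_1}v+C\mu.
\end{equation}
Taking $\zeta=e^{\gamma v}\phi^n$ in \eqref{Equ:weak}, we get
$$
\gamma\int e^{\gamma v}|\nabla v|^n\phi^n\,dm\leq\int e^{\gamma v}\Big(n|\nabla v|^{n-1}\phi^{n-1}|\nabla\phi|+(n-1)|\nabla v|^{n-2}\phi^n\Big)dm.
$$
By Young's inequality, $w=e^v$ satisfies \eqref{Equ:caccioppoli} for all $\gamma\geq n$. The function $e^{nv}$ is the Jacobian of the injective map $\Phi$. So Lemma \ref{Lem:moser} and \eqref{Equ:step1} give
$$
\sup_{B_8}e^{nv}\leq C\int_{B_{16}}e^{nv}dm=\frac CV\,|\Phi(B_{16})|\leq C\mu^{n-1}e^{n(a+C\mu)}.
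$$
Since $\log\mu\leq\mu$, it follows that $\sup_{B_8}v\leq a+C\mu$. On the other hand, integrating $d\Phi$ along geodesics from $p$ gives $e^a\leq\sup_{B_1}e^v$. This proves \eqref{Equ:step2}.

\medskip\noindent{\bf Step 3.} We prove \eqref{Equ:gradient} by the usual argument for the weak Harnack inequality \cite{Se64, Tr67}. Let
$$
z=1+\sup_{B_8}v-v.
$$
Then $z\geq1$ on $B_8$, and $\inf_{B_1}z\leq C\mu$ by \eqref{Equ:step2}. Put $G=|\nabla\log z|$ on $B_8$. Take $\zeta=z^{\gamma-n+1}\phi^n$ in \eqref{Equ:weak}, where $\gamma\leq1$ is any real number and $\phi$ has compact support in $B_8$. Since $\nabla z=-\nabla v$, we get
$$
(n-1-\gamma)\int z^\gamma G^n\phi^n\,dm\leq\int z^\gamma\Big(nG^{n-1}\phi^{n-1}|\nabla\phi|+\frac{n-1}z\,G^{n-2}\phi^n\Big)dm.
$$
Here $n-1-\gamma\geq1$ and $1/z\leq1$. So Young's inequality gives
\begin{equation}\label{Equ:z}
\int z^\gamma G^n\phi^n\,dm\leq C\int z^\gamma(|\nabla\phi|^n+\phi^n)\,dm\qquad\text{for all }\gamma\leq1.
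\end{equation}
We use \eqref{Equ:z} three times.

First take $\gamma=0$. This gives
\begin{equation}\label{Equ:G}
\int_{B_7}G^n\,dm\leq C.
\end{equation}
Let $\log\lambda$ be the mean value of $\log z$ over $B_7$. Let $\phi$ be a cutoff function supported in $B_7$ and equal to $1$ on $B_6$. By \eqref{Equ:poincare} and \eqref{Equ:G}, $\|\phi\log(z/\lambda)\|_{1,n}\leq C$. Hence, by Lemma \ref{Lem:embedding}, there is $\gamma_0=\gamma_0(n)\in(0,1]$ such that
\begin{equation}\label{Equ:crossover}
\int_{B_6}\Big((z/\lambda)^{\gamma_0}+(z/\lambda)^{-\gamma_0}\Big)dm\leq C.
\end{equation}

Next, for negative $\gamma$, the inequality \eqref{Equ:z} says that $w=1/z$ satisfies \eqref{Equ:caccioppoli} for every positive exponent. Lemma \ref{Lem:moser} and \eqref{Equ:crossover} give $\sup_{B_1}(1/z)\leq C/\lambda$, that is,
$$
\lambda\leq C\inf_{B_1}z\leq C\mu.
$$

Finally take $\gamma=\gamma_0$, with $\phi$ supported in $B_6$ and equal to $1$ on $B_2$. By \eqref{Equ:z} and \eqref{Equ:crossover}, $\|\phi\,(z/\lambda)^{\gamma_0/n}\|_{1,n}\leq C$. So Lemma \ref{Lem:embedding} gives
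$$
\|z\|_{L^t(B_2,m)}\leq C(n,t)\lambda\leq C(n,t)\mu\qquad\text{for }1\leq t<\infty.
$$
Since $|\nabla v|=zG$, the estimate \eqref{Equ:gradient} follows from \eqref{Equ:G} and H\"older's inequality, with $t=\frac{nq}{n-q}$.

\medskip\noindent{\bf Step 4.} It remains to estimate the curvature. Let $\phi$ be a cutoff function supported in $B_2$ and equal to $1$ on $B_1$. Multiply \eqref{Equ:scalar} by $\phi$, integrate by parts, and use \eqref{Equ:gradient} with $q=2<n$. This gives
$$
\int R\phi\,dm\leq C\int_{B_2}(|\nabla v|+|\nabla v|^2)\,dm\leq C\mu^2.
$$
The tensor $\Ric+(n-1)g$ is nonnegative, so its norm is at most its trace $R+n(n-1)$. The Weyl tensor vanishes on $B_{100}$, so $|\Rm|\leq C|\Ric|$ there. Therefore
$$
\int_{B_1}|\Rm|\,dm\leq C+C\int\big(R+n(n-1)\big)\phi\,dm\leq C\mu^2.
$$
This is \eqref{Equ:curvature}. Since $V\mu^2=V^{\frac{n-3}{n-1}}$, Theorem \ref{Thm:intro-1} follows as well.
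\end{proof}

\subsection{Examples}\label{Subsec:examples}

The following two families are complete and locally conformally flat, and have nonnegative sectional curvature.

On the cylinder $\R\times\Sph^{n-1}(\tau)$ of small radius $\tau$, we have $R=(n-1)(n-2)\tau^{-2}$, and $V$ is comparable to $\tau^{n-1}$. So $\int_{B_1}R\,dvol$ is comparable to $V^{\frac{n-3}{n-1}}$ as $\tau\to0$. Hence the power of the volume in Theorem \ref{Thm:intro-1} and in the Main Theorem is sharp.

Next consider the metric $dt^2+\psi(t)^2g_{\Sph^{n-1}}$ on $\R^n$, with $p$ the origin. Here $\psi$ is smooth and concave, $\psi(t)=t$ for $t\leq\frac12$, and $\psi$ is constant for $t\geq\frac12+\tau$, where $0<\tau<\frac12$. The sectional curvatures lie between $-\psi''/\psi$ and $(1-\psi'^2)/\psi^2$, and every eigenvalue of $\Ric$ is at least $-\psi''/\psi$. We have $V\geq c$ and $\int|\psi''|\,dt=1$. So, for $q>1$,
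$$
\int_{B_1}R^q\,dvol\geq c\int_{\frac12}^{\frac12+\tau}|\psi''|^q\,dt\geq c\,\tau^{1-q}\to\infty\qquad\text{as }\tau\to0.
$$
Thus there is no $L^q$ estimate with $q>1$, even under a lower volume bound. The same computation excludes a local bound for the integral of $\sigma_k(\Ric)$ when $k\geq2$. Yau asked about these functions too, and Yang \cite{Yan13} gave counterexamples to that part of the question.

\section{Injectivity of conformal immersions on domains of small capacity}\label{Sec:injectivity}

We now remove the embedding hypothesis from Theorem \ref{Thm:intro-1}. As in the proofs of the global homeomorphism theorem \cite{Zo67, MRV71}, we use the fact that the $n$-energy controls oscillation on hypersurfaces. Here it lets us lift the boundaries of suitable rectangular boxes. A failure of injectivity can then be followed into smaller and smaller boxes, which contradicts local injectivity.

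\subsection{Lifting the boundaries of boxes}\label{Subsec:lifting}

Let $\Phi:(N^n,g)\to\Sph^n$ be a conformal immersion, and let $f\in C_c^\infty(N)$ satisfy
\begin{equation}\label{Equ:small}
\int_N|\nabla f|^n\,dvol\leq\varepsilon,
\end{equation}
where $\varepsilon=\varepsilon(n)$ is fixed below. Identify $\Sph^n$ with $\R^n\cup\{\infty\}$ by any stereographic projection, and put $N'=\Phi^{-1}(\R^n)$. In this subsection and the next, $N'$ carries the flat metric $\Phi^*|dx|^2$. By conformal invariance, \eqref{Equ:small} still holds on $N'$.

A \emph{section} over a set $\Sigma\subset\R^n$ is a continuous map $\sigma:\Sigma\to N'$ with $\Phi\circ\sigma=\mathrm{id}$. Since $\Phi$ is a local diffeomorphism, we have the following facts.
\begin{itemize}
\item[(a)] Two sections over a connected set that agree at one point are equal.
\item[(b)] The image of a section over a compact connected set $\Sigma$ is open and closed in $\Phi^{-1}(\Sigma)$. So it is a connected component of $\Phi^{-1}(\Sigma)$. We call it a \emph{sheet} over $\Sigma$.
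\item[(c)] For each compact set $T\subset N'$ there is $\eta>0$ such that, through every $x\in T$, there is a section over the Euclidean ball of radius $\eta$ about $\Phi(x)$.
\end{itemize}

A \emph{box} is a product of $n$ compact intervals whose longest side is at most three times its shortest side. A \emph{wall} is a closed $(n-1)$-dimensional rectangle, with sides parallel to the axes, that satisfies the same condition. We write $\ell(W)$ for the longest side of a wall $W$. Since $n>\dim W$, Morrey's inequality gives
\begin{equation}\label{Equ:morrey}
\osc_Wu\leq C_1\Big(\ell(W)\int_W|\nabla u|^n\Big)^{\frac1n}\qquad\text{for }u\in C^1(W),
\end{equation}
with $C_1=C_1(n)$. We fix $\delta$ and $\varepsilon$ by
$$
\delta=\frac1{4n+4},\qquad C_1(4\varepsilon)^{\frac1n}=\delta.
$$
A wall $W$ is called \emph{good} if
$$
\ell(W)\int_{\Phi^{-1}(W)}|\nabla f|^n\leq4\varepsilon.
$$
The integral is taken over the whole preimage of $W$, with respect to $(n-1)$-dimensional measure. A wall contained in a good wall is good.

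\begin{lemma}\label{Lem:wall}
Let $W$ be a good wall, and let $x\in\Phi^{-1}(W)$ with $f(x)\geq\frac12$. Then there is a section $\sigma$ over $W$ through $x$, and $\osc_Wf\circ\sigma\leq\delta$.
\end{lemma}

\begin{proof}
For $0\leq s\leq1$ let $W_s=\Phi(x)+s(W-\Phi(x))\subset W$. Let $\eta$ be given by (c) for the compact set $T=\{f\geq\frac14\}\cap\Phi^{-1}(W)$.

Suppose that $\sigma$ is a section over $W_s$ through $x$. Such a section exists for $s=0$. For $s>0$ it is a smooth isometric embedding of the wall $W_s$ into $\Phi^{-1}(W)$, so \eqref{Equ:morrey} gives $\osc_{W_s}f\circ\sigma\leq\delta$. In both cases $\sigma(W_s)\subset T$.

For each $y\in W_s$ there is therefore a section $\sigma_y$ through $\sigma(y)$ over the ball of radius $\eta$ about $y$. By (a), it agrees with $\sigma$ on the intersection of this ball with $W_s$, which is convex. If two of these balls meet, then both contain the midpoint of their centers, which lies in $W_s$. So, by (a) again, the sections $\sigma_y$ agree on overlaps. They extend $\sigma$ to the $\eta$-neighborhood of $W_s$.

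Thus we may increase $s$ by the fixed amount $\eta/(2\diam W)$, or up to $1$ if that is nearer. We reach $s=1$ after finitely many steps.
\end{proof}

\begin{lemma}\label{Lem:box}
Let $Q$ be a box whose faces are good. Let $\Sigma$ be either $\partial Q$ or $\partial Q\cup W$, where $W$ is a good wall that cuts $Q$ into two boxes. Then every $x\in\Phi^{-1}(\Sigma)$ with $f(x)\geq1$ lies on a sheet over $\Sigma$.
\end{lemma}

\begin{proof}
Assume first that $\Phi(x)\in\partial Q$. Label the pairs of opposite faces $W_j^\pm$, $1\leq j\leq n$, so that $\Phi(x)\in W_1^-$. List the walls in the order
$$
W_1^-,\ W_2^-,\ W_2^+,\ \dots,\ W_n^-,\ W_n^+,\ W_1^+,\ W,
$$
omitting the last one if $\Sigma=\partial Q$. Each wall after the first meets the union of the earlier walls in a nonempty connected set. Indeed, for $W_j^\pm$ with $j\geq2$, this set consists of the facet $W_j^\pm\cap W_1^-$ and possibly some other facets that meet it. For $W_1^+$ and for $W$, it is the whole boundary of the wall, which is connected because $n\geq3$.

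Start with the section over $W_1^-$ through $x$ given by Lemma \ref{Lem:wall}. To add the next wall, choose a point of it over which the section is already defined, and apply Lemma \ref{Lem:wall} there. By (a), the new section agrees with the old one on the overlap. Each step lowers the minimum of $f$ on the section by at most $\delta$. Since $1-(2n+2)\delta=\frac12$, Lemma \ref{Lem:wall} applies at every step, and we obtain a section over $\Sigma$.

If $\Phi(x)\in W\setminus\partial Q$, first take the section over $W$ through $x$. It contains a point $x'$ over $\partial Q$ with $f(x')\geq1-\delta$. The construction above still works when it starts from $x'$. By (a), the resulting section passes through $x$.
\end{proof}

\subsection{Injectivity from small $n$-capacity}\label{Subsec:small-capacity}

\begin{proof}[Proof of Theorem \ref{Thm:intro-2}]
Let $\varepsilon=\varepsilon(n)$ be as above. Choose $f\in C_c^\infty(N)$ that satisfies \eqref{Equ:small} and $f\geq1$ on $U$. Suppose that $\Phi(x_1)=\Phi(x_2)$ for two distinct points $x_1,x_2\in U$. Choose the stereographic projection so that this common value is $\infty$.

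We call $(Q,\alpha)$ a \emph{bad pair} if
\begin{itemize}
\item $Q$ is a box whose faces are good;
\item $\alpha$ is a path in $U\cap\Phi^{-1}(Q)$;
\item the endpoints of $\alpha$ lie in different components of $\Phi^{-1}(\partial Q)$.
\end{itemize}

We first construct a bad pair. Write $Q_t=[-t,t]^n$. For large $t_0$, the points $x_1$ and $x_2$ have disjoint closed neighborhoods $D_1,D_2\subset U$, each mapped homeomorphically onto $\Sph^n\setminus\operatorname{int}Q_{t_0}$. The set $\Phi^{-1}(\infty)$ is closed and discrete, so $U\cap N'$ is connected. Join $\partial D_1$ to $\partial D_2$ by a path in $U\cap N'$. Its image under $\Phi$ lies in $Q_{t_1}$ for some $t_1>t_0$. By the coarea formula and \eqref{Equ:small}, there is $t\in[t_1,2t_1]$ with
$$
\int_{\Phi^{-1}(\partial Q_t)}|\nabla f|^n\leq\frac\varepsilon{t_1}.
$$
The sides of $Q_t$ have length at most $4t_1$, so its faces are good. Prolong the path in $D_1$ and in $D_2$, along lifts of rays from the origin, until it reaches $\Phi^{-1}(\partial Q_t)$. Its endpoints then lie on two different sheets over $\partial Q_t$, one in $D_1$ and one in $D_2$. This gives a bad pair.

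Now let $(Q,\alpha)$ be any bad pair, with $\alpha$ defined on $[0,1]$, and let $\ell$ be the length of a longest side of $Q$. Consider the cross-sections of $Q$ perpendicular to this side through its middle third. By the coarea formula and \eqref{Equ:small}, one of them, $W$, satisfies $\int_{\Phi^{-1}(W)}|\nabla f|^n\leq3\varepsilon/\ell$. So $W$ is a good wall. It cuts $Q$ into two pieces $Q'$ and $Q''$ whose sides all lie in $[\ell/3,\ell]$. Hence $Q'$ and $Q''$ are boxes, and their faces are good.

Put $\Sigma=\partial Q\cup W$. By Lemma \ref{Lem:box}, every component of $\Phi^{-1}(\Sigma)$ that meets $\alpha$ is a sheet. By (b) and compactness, there are only finitely many of them. A sheet over $\Sigma$ contains exactly one component of $\Phi^{-1}(\partial Q)$, so $\alpha(0)$ and $\alpha(1)$ lie on different sheets over $\Sigma$. Let $s_0$ be the last time at which $\alpha$ lies on the sheet of $\alpha(0)$. Let $s_1>s_0$ be the first later time at which it lies on another sheet. On $(s_0,s_1)$ the path $\Phi\circ\alpha$ avoids $\Sigma$, so it stays in the interior of one of the two boxes, say $Q'$. The points $\alpha(s_0)$ and $\alpha(s_1)$ lie over $\partial Q'$, and they lie in different components of the larger set $\Phi^{-1}(\Sigma)$. Therefore $(Q',\alpha|_{[s_0,s_1]})$ is a bad pair.

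Repeating this construction gives bad pairs $(Q^j,\alpha_j)$, where every $\alpha_j$ is a subpath of the first path $\alpha$. In any $n$ consecutive steps the longest side shrinks to at most $\frac23$ of its length. So $\diam Q^j\to0$.

Apply (c) to the image of $\alpha$. For large $j$ there is a section $\sigma$ over all of $Q^j$ through the initial point of $\alpha_j$. By the uniqueness of lifts of paths, $\alpha_j=\sigma\circ\Phi\circ\alpha_j$. So both endpoints of $\alpha_j$ lie in the connected set $\sigma(\partial Q^j)$. This contradicts the definition of a bad pair.
\end{proof}

The assumption $n\geq3$ is necessary, as the exponential map of the complex plane shows.

\begin{proof}[Proof of Corollary \ref{Cor:intro-1}]
By Lemma \ref{Lem:capacity}, we can choose $\rho=\rho(n)\in(0,\frac12]$ so that $\capa_n(\bar B(p,\rho),M)<\varepsilon(n)$ for every such $M$ and every $p\in M$. Apply Theorem \ref{Thm:intro-2} with $U=B(p,\rho)$.
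\end{proof}

\subsection{Proof of the Main Theorem}\label{Subsec:main}

The statement is invariant under scaling, so we assume that $r=1$. The second inequality in \eqref{Equ:main} is Bishop's volume comparison. Write $\theta=\frac{n-3}{n-1}\in[0,1)$. We must show that
\begin{equation}\label{Equ:goal}
\int_{B(p,1)}|\Rm|\,dvol\leq C\Vol(B(p,1))^\theta.
\end{equation}

Assume first that $M$ is simply connected, and let $\Phi:M\to\Sph^n$ be a developing map. With $\rho=\rho(n)$ from Corollary \ref{Cor:intro-1}, put
$$
s=\frac1{400}\min\{\rho,\diam M\}.
$$
Let $x\in M$. Since $\sup_yd(x,y)\geq\frac12\diam M\geq200s$, there is a point $y$ with $d(x,y)=150s<\rho$. The map $\Phi$ is injective on $B(x,\rho)$, so $\Phi(B(x,100s))$ omits $\Phi(y)$. Composing with the stereographic projection from $\Phi(y)$, we get an injective conformal immersion of $B(x,100s)$ into $\R^n$. Since $s\leq1$, the metric $s^{-2}g$ also satisfies $\Ric\geq-(n-1)$. We apply Theorem \ref{Thm:intro-1} to it and scale back:
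\begin{equation}\label{Equ:small-ball}
\int_{B(x,s)}|\Rm|\,dvol\leq Cs^{n-2-n\theta}\Vol(B(x,s))^\theta\leq C\Vol(B(x,s))^\theta,
\end{equation}
because $n-2-n\theta=\frac2{n-1}>0$.

Now either $s=\rho/400$ or $\diam M=400s$. In both cases, by the Bishop--Gromov theorem, $B(p,1)$ is covered by at most $C$ balls of radius $s$ with centers in $B(p,1)$. Each of them has volume at most $\Vol(B(p,2))\leq C\Vol(B(p,1))$. Summing \eqref{Equ:small-ball} over these balls gives \eqref{Equ:goal}.

For general $M$ we use a standard averaging argument on the universal cover (cf.\ \cite{KW11}). Let $\tilde M$ be the universal cover, let $\tilde p$ lie over $p$, and put $\tilde V=\Vol(B(\tilde p,1))$. Cover $B(\tilde p,3)$ by at most $C$ unit balls. The simply connected case and volume comparison then give
$$
\int_{B(\tilde p,3)}|\Rm|\,dvol\leq C\tilde V^\theta.
$$
Let $k\geq1$ be the number of deck transformations $\beta$ with $d(\beta\tilde p,\tilde p)<2$. This number is finite. Every $x\in B(p,1)$ has a lift $\tilde x\in B(\tilde p,1)$, and the $k$ corresponding points $\beta\tilde x$ are distinct and lie in $B(\tilde p,3)$. Hence
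$$
k\int_{B(p,1)}|\Rm|\,dvol\leq\int_{B(\tilde p,3)}|\Rm|\,dvol.
$$
Conversely, if $\tilde x$ and $\beta\tilde x$ both lie in $B(\tilde p,1)$, then $d(\beta\tilde p,\tilde p)<2$. So each point of $B(p,1)$ has at most $k$ lifts in $B(\tilde p,1)$, and $\tilde V\leq k\Vol(B(p,1))$. Altogether,
$$
\int_{B(p,1)}|\Rm|\,dvol\leq Ck^{\theta-1}\Vol(B(p,1))^\theta\leq C\Vol(B(p,1))^\theta.
$$
This proves \eqref{Equ:goal} and the Main Theorem. \qed

\begin{thebibliography}{BMQ19}

\bibitem[BMQ19]{BMQ19} V. Bonini, S. Ma and J. Qing, \emph{Hypersurfaces with nonnegative Ricci curvature in $\mathbb H^{n+1}$}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem[Bu82]{Bu82} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 213--230.

\bibitem[CH06]{CH06} G. Carron and M. Herzlich, \emph{Conformally flat manifolds with nonnegative Ricci curvature}, Compos. Math. 142 (2006), 798--810.

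\bibitem[CV35]{CV35} S. Cohn-Vossen, \emph{K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen}, Compos. Math. 2 (1935), 69--133.

\bibitem[De26]{De26} J. Deng, \emph{Cohn--Vossen-type inequalities for three-manifolds and locally conformally flat manifolds}, arXiv:2606.01368.

\bibitem[Gr81]{Gr81} M. Gromov, \emph{Hyperbolic manifolds, groups and actions}, in: Riemann surfaces and related topics, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981, 183--213.

\bibitem[JN21]{JN21} W. Jiang and A. Naber, \emph{$L^2$ curvature bounds on manifolds with bounded Ricci curvature}, Ann. of Math. 193 (2021), 107--222.

\bibitem[KW11]{KW11} V. Kapovitch and B. Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.

\bibitem[Ku49]{Ku49} N. H. Kuiper, \emph{On conformally-flat spaces in the large}, Ann. of Math. 50 (1949), 916--924.

\bibitem[Ma26]{Ma26} S. Ma, \emph{Cohn-Vossen theory for locally conformally flat manifolds}, arXiv:2606.13979.

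\bibitem[MQ21]{MQ21} S. Ma and J. Qing, \emph{On $n$-superharmonic functions and some geometric applications}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem[MQ22]{MQ22} S. Ma and J. Qing, \emph{On Huber-type theorems in general dimensions}, Adv. Math. 395 (2022); arXiv:2012.01621.

\bibitem[MRV71]{MRV71} O. Martio, S. Rickman and J. V\"ais\"al\"a, \emph{Topological and metric properties of quasiregular mappings}, Ann. Acad. Sci. Fenn. Ser. A I 488 (1971).

\bibitem[Na20]{Na20} A. Naber, \emph{Conjectures and open questions on the structure and regularity of spaces with lower Ricci curvature bounds}, SIGMA 16 (2020), 104.

\bibitem[Pe09]{Pe09} A. Petrunin, \emph{An upper bound for the curvature integral}, St. Petersburg Math. J. 20 (2009), 255--265.

\bibitem[SC92]{SC92} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992), 417--450.

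\bibitem[SC02]{SC02} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, London Math. Soc. Lecture Note Ser. 289, Cambridge Univ. Press, 2002.

\bibitem[SY88]{SY88} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. 92 (1988), 47--71.

\bibitem[Se64]{Se64} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.

\bibitem[Tr67]{Tr67} N. S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.

\bibitem[Xu24]{Xu24} G. Xu, \emph{Integral of scalar curvature on manifolds with a pole}, Proc. Amer. Math. Soc. 152 (2024).

\bibitem[Yan13]{Yan13} B. Yang, \emph{On a problem of Yau regarding a higher dimensional generalization of the Cohn-Vossen inequality}, Math. Ann. 355 (2013), 765--781.

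\bibitem[Ya92]{Ya92} S.-T. Yau, \emph{Open problems in geometry}, in: Chern, a great geometer of the twentieth century, International Press, 1992, 275--319.

\bibitem[Zh22]{Zh22} B. Zhu, \emph{Comparison theorem and integral of scalar curvature on three manifolds}, J. Geom. Anal. 32 (2022).

\bibitem[Zh94]{Zh94} S.-H. Zhu, \emph{The classification of complete locally conformally flat manifolds of nonnegative Ricci curvature}, Pacific J. Math. 163 (1994), 189--199.

\bibitem[Zo67]{Zo67} V. A. Zorich, \emph{A theorem of M. A. Lavrent'ev on quasiconformal space maps}, Mat. Sb. 74 (1967), 417--433.

\bibitem[Zo00]{Zo00} V. A. Zorich, \emph{Quasiconformal immersions of Riemannian manifolds and a Picard type theorem}, Funct. Anal. Appl. 34 (2000), 188--196.

\end{thebibliography}

\end{document}
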